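\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}
\newcommand{\Pii}{\boldsymbol{\Pi}^1_2}

\begin{document}

\title{The denseness of distal points is $\Sig$-complete}
\author{Claude}
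\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Li and Li proved that the distal points are dense in the Bernoulli shift $2^G$ exactly when the countable group $G$ has an effective point-distal action. We strengthen this theorem, replacing $2^G$ by all strongly irreducible subshifts, and we show that no characterization of lower descriptive complexity exists. The class of these groups is $\Sig$-complete, already among metabelian groups of exponent dividing $p^2$ and among $2$-generated solvable groups of derived length at most $3$. None of these bounds can be lowered. In particular, the class has no definition by an infinitary sentence of group theory, and the actions in the theorem need Veech towers of unbounded countable height. Abels' problem of which groups act distally is also shown to be $\Sig$-complete.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with a question of Xu and Ye, which comes from the study of systems disjoint from all minimal systems.

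\begin{question}[{Xu and Ye, see \cite[Question 1.1]{GLL}}]\label{Q-XY}
Which countable groups $G$ have a dense set of distal points in the Bernoulli shift $(2^G,G)$?
\end{question}

Let $\cG$ be the class of these groups. Gao, Li and Li \cite[Theorem 1.4]{GLL} proved that $G\in\cG$ if and only if $G$ has an effective point-distal action on a compact metrizable space. They also proved that the almost automorphic points are dense in $2^G$ if and only if $G$ is maximally almost periodic (MAP) \cite[Theorem 1.3]{GLL}. We first extend both results from the full shift to all strongly irreducible subshifts, a class which is central to the work on Bernoulli disjointness in \cite{GTWZ}.

\begin{theorem}\label{T-irr}
A countable group $G$ has an effective point-distal action on a compact metrizable space if and only if the distal points are dense in every strongly irreducible subshift over $G$. It is MAP if and only if the almost automorphic points are dense in every such subshift.
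\end{theorem}

Neither compactness nor metrizability of the action is needed; see Theorem~\ref{T-equiv}. For a related result on periodic points in subshifts of finite type, see \cite{CC}.

These criteria quantify over all actions of $G$. Looking for an intrinsic one, the authors of \cite{GLL} introduced the point-distal radical and showed that it is trivial for $G\in\cG$. They asked about the converse, on which nothing below depends. On the evidence of two examples, they also suggested that $\cG$ is unlikely to have an algebraic description. This leads to the following question.

\begin{question}\label{Q-simple}
How simple can an answer to Question~\ref{Q-XY} be?
\end{question}

Our main results settle this in the sense of descriptive set theory. We identify a countable (respectively, $2$-generated) group $F/N$ with the point $N$ of the compact space of normal subgroups of the free group $F$ of countably infinite rank (respectively, rank $2$). A set is $\Sig$ if it is a projection of a coanalytic set, and $\Pii$ if its complement is $\Sig$. A $\Sig$ set is {\em $\Sig$-complete} if every $\Sig$ subset of $2^\N$ is its preimage under a Borel map. Such a set is not $\Pii$, so it is neither analytic nor coanalytic \cite{Ke}.

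Distality is a coanalytic condition, so the criterion of Gao, Li and Li is $\Sig$. We show that this is optimal, even for groups very close to abelian ones. The same holds for the question of Abels \cite{Ab} of which groups act distally.

\begin{theorem}\label{T-meta}
Let $p$ be a prime. Among countable metabelian groups $G$ of exponent dividing $p^2$, each of the following properties is $\Sig$-complete:
\begin{enumerate}
\item the distal points are dense in $(2^G,G)$;
\item $G$ has an effective distal action on a compact metrizable space.
\end{enumerate}
\end{theorem}

Finitely generated metabelian groups are residually finite \cite{Ha}, and so they all lie in $\cG$. The full complexity appears at the next derived length.

\begin{theorem}\label{T-fg}
The set of $2$-generated solvable groups $G$ of derived length at most $3$ for which the distal points are dense in $(2^G,G)$ is $\Sig$-complete.
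\end{theorem}

Abelian groups and metabelian groups of exponent $p$ have both properties of Theorem~\ref{T-meta} (Proposition~\ref{P-nil}). Thus the derived lengths, the exponent and the number of generators in the two theorems are all sharp.

\begin{corollary}\label{C-main}
The following hold within each of the classes of solvable groups in Theorems~\ref{T-meta} and \ref{T-fg}.
\begin{enumerate}
\item Membership in $\cG$ is not expressible by an $L_{\omega_1\omega}$-sentence in the language of groups.
\item There is no analytic property $\mathsf P$ of triples $(G,H,\phi)$ such that $G\in\cG$ exactly when every nontrivial normal subgroup $H$ has a nontrivial finite-dimensional unitary representation $\phi$ satisfying $\mathsf P$.
\item For every countable ordinal $\alpha$, some $G\in\cG$ has no effective strictly AI action of height at most $\alpha$.
\end{enumerate}
\end{corollary}

Triviality of the point-distal radical has the form in (2), with a coanalytic $\mathsf P$. So no variant of the radical based on a Borel recurrence property can characterize $\cG$.

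The closest earlier result on complexity is the theorem of Beleznay and Foreman \cite{BF} that the distal flows do not form a Borel set. For coanalytic non-Borel classes of groups, see Wesolek and Williams \cite{WW}. The use of $\Sig$-completeness to exclude simple characterizations follows Todor\v{c}evi\'c and Vidny\'anszky \cite{TV}.

Section~\ref{S-pre} collects the facts we need on distal points and the radical. Theorem~\ref{T-irr} is proved in Section~\ref{S-irr}. In Section~\ref{S-meta} we encode a $\Sig$ set into actions of an abelian group and prove Theorem~\ref{T-meta}. In Section~\ref{S-fg} we transfer these actions to modules over the lamplighter group and prove Theorem~\ref{T-fg}. Section~\ref{S-rel} treats Corollary~\ref{C-main} and sharpness.

\section{Distal Points and the Point-Distal Radical}\label{S-pre}

Acting groups are countable and discrete, with identity $e$. A {\em system} $(X,G)$ is an action by homeomorphisms on a compact metrizable space.

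\subsection{Distal points}
A point is {\em distal} if no other point of its orbit closure is proximal to it. A system is {\em point-distal} if it has a distal point with dense orbit, and {\em distal} if it has no proximal pair of distinct points. A subset of $G$ is an {\em IP*-set} if, for every sequence $(g_n)$ in $G$, it contains some {\em finite product} $g_{n_1}\cdots g_{n_r}$ with $r\ge1$ and $n_1<\dots<n_r$. Equivalently, it belongs to every idempotent ultrafilter $\fu\in\beta G$ \cite[Theorem 5.12]{HS}. Hence the IP*-sets form a filter. A point $x$ is {\em IP*-recurrent} if $\{g: gx\in U\}$ is an IP*-set for each neighborhood $U$ of $x$. We write $\fu x=\lim_{g\to\fu}gx$, so that $\fu(\fv x)=(\fu\fv)x$.

\begin{proposition}[{see \cite[Theorem 9.11]{Fu} and \cite[Section 2.2]{GLL}}]\label{P-IP}
For a point $x$ of a system $(X,G)$ the following are equivalent: $x$ is distal; $x$ is IP*-recurrent; $\fu x=x$ for all idempotents $\fu\in\beta G$.
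\end{proposition}

Consequently distal points are preserved by continuous equivariant maps, by countable products and by restriction to subgroups. Translates of distal points are clearly distal. We use these facts freely.

\subsection{Measures with values in a finite field}
Fix a prime $p$, and let $Y$ be a zero-dimensional compact metrizable space. A {\em measure} on $Y$ will always mean an element of
$$\cM(Y)=\Hom(C(Y,\F_p),\F_p).$$
This space is compact and metrizable under pointwise convergence. We write $\mu(U)=\mu(1_U)$ for clopen $U$, and $(f\mu)(f')=\mu(ff')$. Images and products of measures are defined as usual. The {\em support} $\supp\mu$ is the set of points all of whose clopen neighborhoods $U$ satisfy $1_U\mu\ne0$. By compactness, $\mu$ can be viewed as a measure on any closed set containing its support.

An action of $Q$ on $Y$ induces the action $(q\mu)(f)=\mu(f\circ q)$ on $\cM(Y)$. By Proposition~\ref{P-IP}, $\mu$ is distal if and only if for every $f\in C(Y,\F_p)$, every sequence in $Q$ has a finite product $q$ with $\mu(f\circ q)=\mu(f)$.

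\subsection{The radical}
If $H$ is normal in $G$, then $G$ acts on the compact space $\Hom(H,U_n)$ by $(g\phi)(h)=\phi(g^{-1}hg)$. Here $U_n$ is the unitary group.

\begin{theorem}[{\cite[Lemma 5.4, Proposition 5.6, Theorem 5.11]{GLL}}]\label{T-GLL}
There is a largest normal subgroup $H$ of $G$ such that, for every $n$, the trivial homomorphism is the only distal point of $\Hom(H,U_n)$. This subgroup, the {\em point-distal radical} of $G$, is trivial whenever $G\in\cG$.
\end{theorem}

\begin{lemma}\label{L-rad}
Let $M\neq0$ be a countable $\F_pQ$-module such that $0$ is the only distal point of $(\Hom(M,\F_p),Q)$. Then $M$ lies in the point-distal radical of $G=M\rtimes Q$. In particular, $G\notin\cG$.
\end{lemma}

\begin{proof}
Let $\phi\in\Hom(M,U_n)$ be distal and put $\zeta=\exp(2\pi i/p)$. Then $\phi$ is a direct sum of characters $\zeta^{\mu_1},\dots,\zeta^{\mu_n}$ with $\mu_j\in\Hom(M,\F_p)$. Let $\fu\in\beta G$ be idempotent. Taking traces in $\fu\phi=\phi$ gives $\sum_j\zeta^{\fu\mu_j}=\sum_j\zeta^{\mu_j}$. By linear independence of characters, $\fu$ maps $\{\mu_1,\dots,\mu_n\}$ onto itself. Being idempotent, it fixes each $\mu_j$. So each $\mu_j$ is distal, hence zero, and $\phi$ is trivial.
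\end{proof}

\section{Denseness in Strongly Irreducible Subshifts}\label{S-irr}

For a finite set $A$, let $G$ act on $A^G$ by $(gx)(h)=x(hg)$. Let $X\subseteq A^G$ be a subshift. A partial function from $G$ to $A$ is {\em admissible} if it extends to a point of $X$; this is invariant under right translation. The subshift is {\em strongly irreducible} if there is a finite symmetric set $K\ni e$ such that the union of admissible functions with finite domains $C,C'$ is admissible whenever $KC\cap C'=\varnothing$.

The following construction by finite islands is in the spirit of the Baire measurable colorings of Conley and Miller \cite{CM}.

\begin{lemma}\label{L-cont}
Give $G$ a zero-dimensional Hausdorff topology in which left translations are continuous. In a strongly irreducible subshift $X\subseteq A^G$, the points which are continuous as maps $G\to A$ are dense.
\end{lemma}

\begin{proof}
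Join $g$ to $kg$ for $k\in K$; components will refer to this graph. Call $x\colon D\to A$ {\em good} if $D$ is clopen, $x$ is continuous, and each component $C$ of $D$ is finite with $x|_C$ admissible. By strong irreducibility and induction, all finite restrictions of a good function are admissible.

Let $w$ be admissible with finite domain $E$. Take a clopen $U\ni e$ with $hU\cap U=\varnothing$ for all $h\in E^{-1}KE\setminus\{e\}$. The sets $Eu$, $u\in U$, are pairwise disjoint and nonadjacent. So $x(fu)=w(f)$, for $f\in E$ and $u\in U$, defines a good extension of $w$.

Next let $x\colon D\to A$ be good and $g\notin D$. The component of $g$ in $D\cup\{g\}$ is finite; write it as $Hg$. Choose $a\in A$ so that $x|_{Hg\setminus\{g\}}$ together with the value $a$ at $g$ is admissible. Take a clopen $U\ni g$ so small that for all $u\in U$ and $h\in KH$:
\begin{enumerate}
\item[(a)] $hu\in D$ if and only if $hg\in D$, and in that case $x(hu)=x(hg)$;
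\item[(b)] $hu\notin U$ unless $h=e$.
\end{enumerate}
Then $U\cap D=\varnothing$. Extend $x$ by the value $a$ on $U$. The component of $u\in U$ in $D\cup U$ is $Hu$, and it carries a translate of the pattern on $Hg$. All other components are components of $D$. Hence the extension is good.

Running through an enumeration of $G$, we extend $w$ to a function on $G$. It is continuous because the successive domains are open, and it lies in $X$ because its finite restrictions are admissible.
\end{proof}

\begin{theorem}\label{T-equiv}
For a countable group $G$ the following are equivalent:
\begin{enumerate}
\item $G\in\cG$;
\item $G$ has an effective point-distal action on a compact metrizable space;
\item each $g\ne e$ moves an IP*-recurrent point in some action of $G$ by homeomorphisms on a regular Hausdorff space;
\item the distal points are dense in every strongly irreducible subshift over $G$.
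\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2): As in \cite{GLL}, choose distal points $x_g\in2^G$ with $gx_g\neq x_g$ and take the orbit closure of $(x_g)_{g\ne e}$.

(2)$\Rightarrow$(3): The points moved by $g$ form a nonempty open set, and the distal points are dense.

(3)$\Rightarrow$(4): Taking a product, we get an IP*-recurrent point $\eta$ with trivial stabilizer. Topologize $G$ by identifying it with $G\eta$. A countable regular Hausdorff space is zero-dimensional, so Lemma~\ref{L-cont} applies. If $x\in A^G$ is continuous and $E\subseteq G$ is finite, then $\{g:(gx)|_E=x|_E\}$ is a neighborhood of $e$, hence an IP*-set. Thus $x$ is distal.

(4)$\Rightarrow$(1): The full shift is strongly irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-irr}]
Only the second assertion remains, and its ``if'' part is \cite[Theorem 1.3]{GLL}. If $G$ is MAP, apply Lemma~\ref{L-cont} to the topology induced by an embedding into a compact group. Every neighborhood of $e$ meets $\{g_n^{-1}g_m:n<m\}$ for every sequence $(g_n)$. Hence so does the set of return times of a continuous $x\in A^G$ to any of its neighborhoods. This property, $\Delta^*$-recurrence, is equivalent to almost automorphy \cite[Lemma 3.7]{GLL}.
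\end{proof}

\begin{corollary}\label{C-upper}
Membership in $\cG$, and the existence of an effective distal action on a compact metrizable space, are $\Sig$ properties.
\end{corollary}

\begin{proof}
By Theorem~\ref{T-equiv}, $F/N\in\cG$ if and only if each $g\in F\setminus N$ moves some distal point of $2^F$ fixed by $N$. The group $F/N$ has an effective distal action if and only if some distal subsystem of the shift $([0,1]^\N)^F$ has kernel $N$. Proximality is a $G_\delta$ relation, so distality of points and of subsystems is coanalytic. Finally, $\Sig$ sets are closed under countable intersections.
\end{proof}

\section{Metabelian Groups}\label{S-meta}

In this section $p$ is a fixed prime. We first express well-foundedness as distality of an affine action of an abelian group. We then add an existential quantifier by considering families of such actions.

\subsection{Affine systems attached to complexes}
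Let $\Fin$ be the set of finite subsets of $\N$. A {\em complex} is a nonempty family $\cA\subseteq\Fin$ closed under subsets. An {\em infinite face} of $\cA$ is an infinite set all of whose finite subsets are in $\cA$. Put
$$V=\F_p^{\Fin}\times\F_p^{\Fin},\qquad Y_0=\{(u,v)\in V: v_\varnothing=1\}.$$
Given $\cA$, define continuous linear operators $\alpha_i$ ($i\in\N$) and $\gamma_P$ ($P\in\Fin$) on $V$ by $\alpha_i(u,v)=(u',v')$ and $\gamma_P(u,v)=(u'',0)$, where
\begin{align*}
u'_S&=u_{S\cup\{i\}}&&\text{if } i\notin S\text{ and }S\cup\{i\}\in\cA,\\
v'_S&=v_{S\setminus\{i\}}&&\text{if } i\in S\in\cA,\\
u''_S&=v_{P\setminus S}&&\text{if } S\subseteq P\in\cA,
\end{align*}
and all other coordinates are zero. (These formulas are modelled on Nagata's idealization of a monomial algebra by its dual.)

Since $\cA$ is closed under subsets, $\alpha_i\alpha_j=\alpha_j\alpha_i$. Also $\alpha_i^2=0$ and $\gamma_P\gamma_{P'}=0$. Both $\alpha_i\gamma_P(u,v)$ and $\gamma_P\alpha_i(u,v)$ have second component $0$. In both, the first component at $S$ is $v_{P\setminus(S\cup\{i\})}$ if $i\notin S$ and $S\cup\{i\}\subseteq P\in\cA$, and is $0$ otherwise. So all these operators commute and have square zero.

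Let $B$ be the elementary abelian $p$-group with basis $\{a_i\}_{i\in\N}\cup\{c_P\}_{P\in\Fin}$. Then $a_i\mapsto1+\alpha_i$, $c_P\mapsto1+\gamma_P$ defines a linear action of $B$ on $V$ which preserves $Y_0$.

\begin{lemma}\label{L-complex}
If $\cA$ has no infinite face, then $(Y_0,B)$ is distal. If $\cA$ has an infinite face, then $(Y_0,B)$ has no distal point.
\end{lemma}

\begin{proof}
Suppose there is no infinite face. By linearity, it suffices to find for each $(u,v)\ne0$ a coordinate which is constant and nonzero on its orbit. An element of $B$ changes $v_S$ by a combination of the $v_{S'}$ with $S'\subsetneq S$. So if $v\ne0$, a minimal $S$ with $v_S\ne0$ will do. If $v=0$, an element of $B$ changes $u_S$ by a combination of the $u_{S'}$ with $S\subsetneq S'\in\cA$. As $\cA$ has no infinite strictly increasing chain, there is an $S$ with $u_S\ne0$ for which all these $u_{S'}$ vanish.

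Suppose $I$ is an infinite face. Restrict to the subgroup generated by the $a_i$ with $i\in I$ and the $c_P$ with $P\subseteq I$, and project to the coordinates indexed by subsets of $I$. This reduces us to the case $\cA=\Fin$. Let $(u,v)\in Y_0$. The first component of $\gamma_P(u,v)$ equals $1$ at $P$ and vanishes outside the subsets of $P$. These vectors therefore span all finitely supported vectors. Applying products of the $c_P$, we see that the orbit closure of $(u,v)$ contains $(u+\mathbf 1,v)$, where $\mathbf 1$ is the constant vector. Now $a_i^{-1}(\mathbf 1,0)=(1-\alpha_i)(\mathbf 1,0)$ vanishes at every $S$ not containing $i$, so it tends to $0$ as $i\to\infty$. Hence $(u,v)$ is proximal to $(u+\mathbf 1,v)$.
\end{proof}

\subsection{Families of complexes}
Let $Z=2^\N$, and let $z\mapsto\cA(z)\in2^{\Fin}$ be a continuous family of complexes. Write $b\cdot_zy$ for the action attached to $\cA(z)$; it is continuous in $(z,y)$. The countable elementary abelian group $C(Z,B)$ of locally constant maps acts on $Z\times Y_0$ by $\beta(z,y)=(z,\beta(z)\cdot_zy)$. The next lemma extracts a single parameter $z$ from a distal measure.

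\begin{lemma}\label{L-local}
If some $\lambda\in\cM(Z\times Y_0)$ with $\lambda(1)\ne0$ is distal under $C(Z,B)$, then some $\cA(z)$ has no infinite face.
\end{lemma}

\begin{proof}
Repeated bisection gives decreasing cylinders $W_n$, shrinking to a point $z$, with $\lambda(W_n\times Y_0)\ne0$. Define $\lambda_n\in\cM(Y_0)$ by $\lambda_n(f)=\lambda(1_{W_n}f)$. After passing to a subsequence, $\lambda_n\to\lambda_\infty$, and $\lambda_\infty(1)\ne0$. Let $B$ act on $Y_0$ through $\cA(z)$. We claim that $\lambda_\infty$ is distal.

Fix $f\in C(Y_0,\F_p)$ and $b_1,b_2,\ldots\in B$. Choose $n_1<n_2<\cdots$ so that, for all $b$ in the finite group $\langle b_1,\dots,b_k\rangle$,
$$\lambda_{n_k}(f\circ b)=\lambda_\infty(f\circ b),\qquad f(b\cdot_{z'}y)=f(b\cdot_zy)\quad(z'\in W_{n_k},\ y\in Y_0).$$
Let $\beta_k\in C(Z,B)$ equal $b_k$ on $W_{n_k}$ and $e$ elsewhere. View $f$ also as a function on $Z\times Y_0$. As $\lambda$ is distal, some finite product $\beta=\beta_{k_1}\cdots\beta_{k_r}$ satisfies $\lambda(f\circ\beta)=\lambda(f)$. Put $d_0=e$ and $d_j=b_{k_1}\cdots b_{k_j}$. Since the cylinders are nested,
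$$f\circ\beta-f=\sum_{j=1}^r1_{W_{n_{k_j}}}\,(f\circ d_j-f\circ d_{j-1}).$$
Applying $\lambda$, we get
$$0=\sum_{j=1}^r\lambda_\infty(f\circ d_j-f\circ d_{j-1})=\lambda_\infty(f\circ d_r)-\lambda_\infty(f).$$
This proves the claim.

A measure $\rho$ on $Y_0$ with $\rho(1)\ne0$ has a barycenter $\rho(1)^{-1}(\rho(u_S),\rho(v_S))_{S}\in Y_0$. The barycenter map is continuous. It is equivariant because each coordinate of $by$ is a finite linear combination of coordinates of $y$. So the barycenter of $\lambda_\infty$ is a distal point of $Y_0$, and Lemma~\ref{L-complex} applies.
\end{proof}

To remove the hypothesis $\lambda(1)\ne0$ we use infinitely many copies of $Y_0$. Put
$$Y=Z\times Y_0^\N,\qquad Q=\bigoplus_{k\in\N}C(Z,B).$$
Then $Y$ is a Cantor space and $Q$ is a countable elementary abelian $p$-group.

\begin{proposition}\label{P-family}
Let $C\subseteq2^\N$ be $\Sig$. There are actions $T_\xi$ of $Q$ on $Y$, for $\xi\in2^\N$, such that $T_\xi(q)y$ is continuous in $(\xi,y)$ for each $q$, and:
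\begin{enumerate}
\item if $\xi\in C$, then $T_\xi$ has a sequence of distal subsystems with dense union;
\item if $\xi\notin C$, then $0$ is the only distal point of $\cM(Y)$ under $T_\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $C$ as the projection of a coanalytic set $D\subseteq2^\N\times Z$. Replace $D$ by the set of $(\xi,z)$ such that $(\xi,z')\in D$ for some tail $z'$ of $z$. This set is still coanalytic, and its section $D_\xi$ is dense for $\xi\in C$ and empty otherwise. There is a continuous map assigning to $(\xi,z)$ a tree on $\N$ which is well-founded exactly when $(\xi,z)\in D$ \cite[Section 32]{Ke}. Identify the set of all possible nodes with $\N$, and let $\cA(\xi,z)$ be the complex of finite chains in this tree. It depends continuously on $(\xi,z)$, and it has no infinite face exactly when $z\in D_\xi$.

Define $T_\xi$ by letting the $k$-th summand of $Q$ act on the coordinates $(z,y_k)$ as above, using the family $\cA(\xi,\cdot)$, and fix the other coordinates.

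If $z\in D_\xi$, then $\{z\}\times Y_0^\N$ is a distal subsystem by Lemma~\ref{L-complex}. This gives (1). For (2), suppose that $\mu\in\cM(Y)$ is distal and $\mu(m)\ne0$. For some $k$, the function $m$ does not depend on $y_k$. The formula $\lambda(f)=\mu(m\cdot f(z,y_k))$ defines a continuous map $\mu\mapsto\lambda$ from $\cM(Y)$ to $\cM(Z\times Y_0)$, equivariant for the $k$-th summand. So $\lambda$ is distal and $\lambda(1)=\mu(m)\ne0$. By Lemma~\ref{L-local}, $\xi\in C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-meta}]
Both properties are $\Sig$ by Corollary~\ref{C-upper}, and (2) implies (1) by Theorem~\ref{T-equiv}. Given a $\Sig$ set $C\subseteq2^\N$, let
$$G_\xi=C(Y,\F_p)\rtimes_{T_\xi}Q.$$
This group is metabelian of exponent dividing $p^2$. Its underlying countable set is fixed, and each product is locally constant in $\xi$. So $\xi\mapsto G_\xi$ is continuous.

If $\xi\notin C$, then $G_\xi\notin\cG$ by Lemma~\ref{L-rad}. If $\xi\in C$, let $Y_1,Y_2,\dots$ be distal subsystems of $Y$ with dense union. The group $G_\xi$ acts on $Y_n\times\F_p$ by
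$$(m,q)(y,r)=(qy,\ r+m(qy)).$$
These actions are distal, and each nonzero $m\in C(Y,\F_p)$ acts nontrivially in one of them. The quotient $Q$ embeds in $(\Z/p\Z)^\N$ and acts on it effectively by translations. The product of all these actions is effective and distal. Hence $\xi\mapsto G_\xi$ reduces $C$ to both properties.
\end{proof}

\begin{remark}
The same map reduces $C$ to any class which contains the groups with an effective distal action and consists of groups with trivial point-distal radical.
\end{remark}

\section{Two-Generator Solvable Groups}\label{S-fg}

In this section $p=3$, and $Q$ is a countable elementary abelian $3$-group acting on a Cantor space $Y$. We identify $Y$ with $2^\N$ and give it the usual ultrametric. We first simulate $(Y,Q)$ by a binary subshift $X$ over $\Z$, using a variant of the Toeplitz and generalized Morse constructions. We then make $C(X,\F_3)$ a cyclic module over the lamplighter group, in the manner of Hall \cite{Ha}. The difficulty is to control all distal measures on $X$. For this we arrange that points of $X$ over distinct points of an odometer factor are linearly independent.

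\subsection{A subshift with independent points}
For a $2$-adic integer $\omega\in\Z_2$, let $\omega[j]\in\{0,1\}$ be its $j$-th digit and $\nu(\omega)$ its valuation. We shall choose pairs $(\varphi_j,q_j)\in C(Y,\F_2)\times Q$ for $j\ge0$. The pairs of index less than $j$ determine binary words $w_j(y)$ of length $2^j-1$, with letters
$$w_j(y)(\ell)=\varphi_{\nu(\ell)}\Big(\prod_{i<j}q_i^{\ell[i]}\,y\Big),\qquad 1\le\ell<2^j.$$

Fix a sequence $r_1,r_2,\dots$ listing each element of $Q$ infinitely often. The pairs are chosen in stages $k=1,2,\dots$. Let $s_k$ be the number of pairs chosen before stage $k$. Let $\cP_k$ be the partition of $Y$ into cylinders of the least length such that, for all $P\in\cP_k$, the map $w_{s_k}$ is constant on $P$, and $gP$ has diameter less than $1/k$ for all $g$ in the finite group $\langle r_1,\dots,r_{k-1}\rangle$. At stage $k$ we append, in this order:
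\begin{enumerate}
\item[(i)] the pairs $(1_P,e)$ for $P\in\cP_k$, listed lexicographically;
\item[(ii)] $k+1$ copies of the pair $(0,e)$;
\item[(iii)] the pair $(1,r_k)$, whose index we call $t_k$.
\end{enumerate}
We have $q_j=e$ for $s_k\le j<t_k$. Hence $w_{t_k}(y)$ consists of copies of $w_{s_k}(y)$ separated by single letters, and the separating letter at a place of valuation $j$ is $\varphi_j(y)$.

Call $\omega\in\Z_2$ {\em regular} if $\omega\notin\Z$. For regular $\omega$, $y\in Y$ and $n\in\Z$, put
$$\kappa(n,\omega)=\prod_jq_j^{(\omega+n)[j]-\omega[j]},\qquad x_{\omega,y}(n)=\varphi_{\nu(\omega+n)}(\kappa(n,\omega)y).$$
The product is finite. For fixed $n$, both $\kappa(n,\omega)$ and $\nu(\omega+n)$ are locally constant on $\Z_2\setminus\Z$, so $x_{\omega,y}\in\F_2^\Z$ is continuous in $(\omega,y)$. With $(\sigma x)(n)=x(n+1)$, we have
\begin{equation}\label{E-cocycle}
\kappa(n+m,\omega)=\kappa(n,\omega+m)\kappa(m,\omega),\qquad\sigma^nx_{\omega,y}=x_{\omega+n,\,\kappa(n,\omega)y}.
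\end{equation}
Let $\widetilde X$ be the closure of the set of all $(\omega,x_{\omega,y})$ in $\Z_2\times\F_2^\Z$. Its projection $X\subseteq\F_2^\Z$ is a subshift.

A {\em $j$-block} of $\omega\in\Z_2$ is a maximal interval of integers $n$ with $\nu(\omega+n)<j$. It has length $2^j-1$, and the digits of $\omega+n$ of index at least $j$ are constant on it. It follows that
\begin{equation}\label{E-block}
x|_I\in\{w_j(y):y\in Y\}\quad\text{for all $(\omega,x)\in\widetilde X$ and all $j$-blocks $I$ of $\omega$.}
\end{equation}
Indeed, this holds for $x=x_{\omega,y}$ by the definitions, and it passes to the closure because the $j$-blocks depend only on $\omega$ modulo $2^j$.

\begin{lemma}\label{L-indep}
Let $(\omega_i,x_i)\in\widetilde X$, $1\le i\le r$, satisfy $\sum_ix_i=0$. Then for each $\omega\in\Z_2$, the set $J=\{i:\omega_i=\omega\}$ has even size and $\sum_{i\in J}x_i=0$.
\end{lemma}

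\begin{proof}
Fix $n_0\in\Z$ with $\omega+n_0\ne0$. Take $k$ with $2^k>r$, $s_k>\nu(\omega+n_0)$, and $s_k>\nu(\omega_i-\omega)$ for all $i\notin J$. Let $I$ be the $t_k$-block of $\omega$ containing $n_0$, and write $x_i|_I=w_{t_k}(y_i)$ for $i\in J$. We claim that $\epsilon_j=\sum_{i\in J}\varphi_j(y_i)$ vanishes for $s_k\le j<t_k$.

Otherwise take the largest $j$ in this range with $\epsilon_j=1$. By (ii), $j+2\le t_k-k$. So $\epsilon_{j+1}=0$, and $I$ contains at least $2^k$ disjoint $(j+2)$-blocks of $\omega$. For each $i$, at most one $n\in I$ has $\nu(\omega_i+n)\ge t_k$. Hence one of these $(j+2)$-blocks lies inside a $t_k$-block of every $\omega_i$. In it take $n$ with $\omega+n\equiv2^j\pmod{2^{j+2}}$, and put $n'=n+2^j$. Then $n'$ is in the same block and $\nu(\omega+n')=j+1$. For $i\notin J$ we have $\nu(\omega_i+n)<s_k$ and $n'\equiv n\pmod{2^{s_k}}$, so the form of $w_{t_k}$ gives $x_i(n)=x_i(n')$. Therefore
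$$0=\sum_{i=1}^r\big(x_i(n)+x_i(n')\big)=\epsilon_j+\epsilon_{j+1}=1,$$
which is absurd. This proves the claim.

By (i), each $P\in\cP_k$ contains $y_i$ for an even number of $i\in J$. So $|J|$ is even and $\sum_{i\in J}w_{s_k}(y_i)=0$. In particular $\sum_{i\in J}x_i(n_0)=0$. There remains the coordinate $-\omega$, when $\omega\in\Z$. At that coordinate the sums belonging to all $\omega'\ne\omega$ vanish by what we have proved, so the sum over $J$ vanishes too.
\end{proof}

Taking $r=2$, we see that $\widetilde X$ is the graph of a map $\pi\colon X\to\Z_2$. This map is continuous, and $\pi(\sigma x)=\pi(x)+1$.

\begin{corollary}\label{C-indep}
Let $x_1,\dots,x_r\in X$ have distinct images under $\pi$. Any list of at most $r$ points of $X$ with sum $x_1+\dots+x_r$ is a permutation of $x_1,\dots,x_r$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{L-indep} to the two lists together. The second list has a point over each $\pi(x_i)$. So it has exactly one, and that point is $x_i$.
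\end{proof}

\begin{lemma}\label{L-fiber}
Let $\omega$ be regular.
\begin{enumerate}
\item For each $f\in C(Y,\F_3)$ there are $t\in\N$ and $\tilde f\in C(X,\F_3)$ such that $\tilde f(x_{\omega',y})=f(y)$ for all $y\in Y$ and all regular $\omega'\equiv\omega\pmod{2^t}$.
\item The map $y\mapsto x_{\omega,y}$ is a homeomorphism from $Y$ onto $\pi^{-1}(\omega)$.
\item If $y$ is distal under $Q$, then $x_{\omega,y}$ is distal under $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $k$ such that $s_k>\nu(\omega)$ and $f$ is constant on sets of diameter less than $1/k$. Put $t=t_k$, and let $I$ be the $t$-block of $\omega$ containing $0$. Then $x_{\omega',y}|_I=w_t(g^{-1}y)$, where $g=\prod_{j<t}q_j^{\omega[j]}\in\langle r_1,\dots,r_{k-1}\rangle$. This word determines the $P\in\cP_k$ with $y\in gP$, and hence it determines $f(y)$.

(2) The map is continuous, and it is injective by (1). Any $x\in\pi^{-1}(\omega)$ is a limit of points $x_{\omega_n,y_n}$ with $\omega_n\to\omega$. We may assume $y_n\to y$, and then $x=x_{\omega,y}$.

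(3) Let $\fu\in\beta\Z$ be idempotent. Then $\lim_{m\to\fu}m=0$ in $\Z_2$. Put $\theta(n)=\kappa(n,\omega)$. By \eqref{E-cocycle} and local constancy, for each $n$ we have $\{m:\theta(n+m)=\theta(n)\theta(m)\}\in\fu$. Hence the image $\fv\in\beta Q$ of $\fu$ under $\theta$ is idempotent, and $\lim_{n\to\fu}\theta(n)y=\fv y=y$. By \eqref{E-cocycle} and continuity, $\fu x_{\omega,y}=x_{\omega,y}$.
\end{proof}

\subsection{A module over the lamplighter group}
Let $\Lambda$ be the group of continuous characters $\F_2^\Z\to\{\pm1\}\subseteq\F_3$. It is generated by the $\chi_n(x)=(-1)^{x(n)}$, and it spans $C(\F_2^\Z,\F_3)$. The group $L=\Lambda\rtimes\langle\sigma\rangle$ is the lamplighter group $(\Z/2\Z)\wr\Z$. It acts on $M=C(X,\F_3)$, with $\Lambda$ acting by multiplication and $\sigma$ by $f\mapsto f\circ\sigma^{-1}$. Put
$$\Gamma=M\rtimes L.$$
This group is solvable of derived length at most $3$.

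\begin{lemma}\label{L-gen}
The group $\Gamma$ is generated by $\sigma$ and $h=(1,\chi_0)$.
\end{lemma}

\begin{proof}
The subgroup they generate maps onto $L$. Its intersection with $M$ is therefore an $L$-submodule, that is, a shift-invariant ideal. This ideal contains $h^2=1+\chi_0$, which is nonzero wherever $x(0)=0$. Every point of $X$ has a zero coordinate, by (ii) and \eqref{E-block}. So the ideal has no common zero, and it equals $M$.
\end{proof}

\begin{lemma}\label{L-good}
If the distal points are dense in $(Y,Q)$, then $\Gamma\in\cG$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L-fiber}(3), the distal points are dense in $X$. Let $\Gamma$ act on $X\times\F_3$ by
$$m(x,r)=(x,r+m(x)),\qquad\chi(x,r)=(x,\chi(x)r),\qquad\sigma(x,r)=(\sigma x,r).$$
Distinct points with the same first coordinate are not proximal. So $(x,r)$ is distal whenever $x$ is, and every nonzero $m\in M$ moves a distal point. Since $L$ is residually finite \cite{Ha}, every element outside $M$ moves a point of a finite system. Now apply Theorem~\ref{T-equiv}.
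\end{proof}

The dual action of $L$ on $\cM(X)$ is given by $(\chi\mu)(f)=\mu(\chi f)$ and $(\sigma\mu)(f)=\mu(f\circ\sigma)$. The next lemma is a finite-field instance of the principle, familiar from the theorem of Foia\c{s} and Str\u{a}til\u{a} \cite{FS}, that a diffuse spectrum on an independent set forces randomness. The polynomial in its proof is that of the Chevalley--Warning theorem.

\begin{lemma}\label{L-zero}
Let $0\ne\mu\in\cM(X)$. Suppose that $\pi(U\cap\supp\mu)$ is infinite for every clopen $U$ meeting $\supp\mu$. Then $0\in\overline{\Lambda\mu}$.
\end{lemma}

\begin{proof}
Take a clopen partition of $X$, let $U_1,\dots,U_k$ be its members which meet $\supp\mu$, and view $\mu_i=1_{U_i}\mu$ as measures on the group $\F_2^\Z$. It suffices to find $\chi\in\Lambda$ with $\mu_i(\chi)=0$ for all $i$.

Suppose there is none. Then $\prod_i(1-\mu_i(\chi)^2)=0$ for all $\chi\in\Lambda$. Evaluation at $\chi$ turns convolutions into products, and $\Lambda$ spans the continuous functions. Hence
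$$(\delta_0-\mu_1*\mu_1)*\dots*(\delta_0-\mu_k*\mu_k)=0.$$
Let $\rho=\bigotimes_i(\mu_i\otimes\mu_i)$, and let $\Phi\colon\prod_i(U_i\times U_i)\to\F_2^\Z$ be the sum map. Expanding the identity shows that the image of $\rho$ under $\Phi$ is supported on the compact set $E$ of sums of fewer than $2k$ points of $X$, the empty sum included.

Choose $x_i,x_i'\in U_i\cap\supp\mu$ so that these $2k$ points have distinct images under $\pi$, and let $s$ be their sum. Choose clopen neighborhoods $V_i,V_i'\subseteq U_i$ of $x_i,x_i'$ with pairwise disjoint images under $\pi$, and put $W=\prod_i(V_i\times V_i')$. By Corollary~\ref{C-indep}, $s\notin E$, the map $\Phi$ is injective on $W$, and $\Phi^{-1}(s)$ consists of the $2^k$ tuples obtained from $(x_i,x_i')_i$ by swapping within pairs. By compactness there is a clopen $N\ni s$, disjoint from $E$, such that $\Phi^{-1}(N)$ is covered by the $2^k$ disjoint swapped copies of $W$. Both $\rho$ and $\Phi$ are invariant under the swaps. So for every clopen $N'\subseteq N$,
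$$0=\rho(\Phi^{-1}(N'))=2^k\rho(W\cap\Phi^{-1}(N')).$$
Since $\Phi|_W$ is an embedding and $2^k\ne0$ in $\F_3$, the measure $\rho$ vanishes on all clopen subsets of $W\cap\Phi^{-1}(N)$. But this set is a neighborhood of $(x_i,x_i')_i$, so it contains a product of clopen sets of nonzero $\mu$-measure. This is a contradiction.
\end{proof}

\begin{lemma}\label{L-bad}
If $0$ is the only distal point of $(\cM(Y),Q)$, then $\Gamma\notin\cG$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L-rad} it suffices to rule out a nonzero $L$-distal $\mu\in\cM(X)$. The $L$-distal measures form an $L$-invariant linear subspace, because addition is continuous and equivariant. As $\Lambda$ spans the continuous functions, $1_U\mu$ is distal for every clopen $U$.

The fixed point $0$ cannot lie in the orbit closure of $\mu$, since it would be proximal to $\mu$. By Lemma~\ref{L-zero}, $\pi(U\cap\supp\mu)$ is finite and nonempty for some clopen $U$. Shrinking $U$ and replacing $\mu$ by $1_U\mu$, we may assume that $\mu$ is supported on a single fiber $\pi^{-1}(\omega)$.

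Case I: $\omega\in\Z$. After a shift, $\omega=0$. After a further restriction to a clopen set, $\mu(1)\ne0$ and $x(0)$ has a constant value $\epsilon$ on $\supp\mu$. By (ii) and (iii), there are infinitely many $j$ for which $\varphi_j$ is the constant $1-\epsilon$. If $n$ is a nonempty sum of distinct powers $2^j$ with such $j$, then $x(n)=1-\epsilon$ on $\pi^{-1}(0)$, by \eqref{E-block}. So the indicator $f$ of $\{x:x(0)=\epsilon\}$ satisfies $\mu(f\circ\sigma^n)=0\ne\mu(f)$ for all these $n$. This contradicts IP*-recurrence.

Case II: $\omega$ is regular. By Lemma~\ref{L-fiber}(2), $\mu$ is the image of a nonzero $\lambda\in\cM(Y)$ under $y\mapsto x_{\omega,y}$. We show that $\lambda$ is distal, contrary to the hypothesis. Let $f\in C(Y,\F_3)$ and $b_1,b_2,\ldots\in Q$, and take $t$ and $\tilde f$ from Lemma~\ref{L-fiber}(1).

For each $l$, infinitely many $j$ have $q_j=b_l$. So we can choose pairwise disjoint sets $D_l\subseteq\{j\ge t:q_j=b_l\}$, each consisting either of one index with $\omega[j]=0$ or of two indices with $\omega[j]=1$. Put $n_l=\sum_{j\in D_l}(1-2\omega[j])2^j$. For a finite set $J$, adding $n=\sum_{l\in J}n_l$ to $\omega$ switches exactly the digits in $\bigcup_{l\in J}D_l$. Since $b_l^{-2}=b_l$, we get $\kappa(n,\omega)=\prod_{l\in J}b_l$. By \eqref{E-cocycle},
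$$\mu(\tilde f\circ\sigma^n)=\lambda\Big(f\circ\prod_{l\in J}b_l\Big).$$
As $\mu$ is distal, the left side equals $\mu(\tilde f)=\lambda(f)$ for some nonempty $J$. Thus $\lambda$ is distal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-fg}]
The set is $\Sig$ by Corollary~\ref{C-upper}. Given a $\Sig$ set $C\subseteq2^\N$, apply the construction to the actions $T_\xi$ of Proposition~\ref{P-family} with $p=3$. We obtain subshifts $X_\xi$ and groups $\Gamma_\xi$ with generators $\sigma,h$. By Lemmas~\ref{L-good} and \ref{L-bad}, $\Gamma_\xi\in\cG$ if and only if $\xi\in C$.

It remains to see that $\xi\mapsto\Gamma_\xi$ is Borel. By induction on the stages, each pair $(\varphi_j,q_j)$ and each map $w_j$ is locally constant in $\xi$. The words occurring in $X_\xi$ are the subwords of the $w_j(y)$, so the occurrence of a given word is an open condition on $\xi$. A group word in $\sigma,h$ has a value $(f,\ell)\in C(\F_2^\Z,\F_3)\rtimes L$ which does not depend on $\xi$. It is trivial in $\Gamma_\xi$ exactly when $\ell=e$ and $f$ vanishes on $X_\xi$. This is a closed condition on $\xi$.
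\end{proof}

\section{Consequences and Sharpness}\label{S-rel}

\subsection{Criteria that cannot exist}
A system is {\em strictly AI of height at most $\alpha$} if it is the top of an inverse system $(X_\beta)_{\beta\le\alpha}$ of minimal systems in which $X_0$ is a point, limit stages are inverse limits, and each $X_{\beta+1}\to X_\beta$ is almost one-to-one or isometric. By the structure theorem of Veech and Ellis \cite{Ve,El}, every point-distal system is a factor of such a system for some countable $\alpha$. So each $G\in\cG$ has an effective action of this kind.

\begin{proof}[Proof of Corollary~\ref{C-main}]
An $L_{\omega_1\omega}$-sentence defines a Borel set of groups, and a condition as in (2) defines a $\Pii$ set. Neither can be $\Sig$-complete.

For (3), it suffices to see that the groups $F/N$ with an effective strictly AI action of height at most $\alpha$ form an analytic set. Code a tower by countably many subsystems of the Hilbert cube $\mathcal H=([0,1]^\N)^F$ and by continuous self-maps of $\mathcal H$ extending the bonding maps. For each successor step, add either a point with a singleton fiber or a continuous function on $\mathcal H^2$ extending the invariant metric on the fibers. The codes range over a Polish space. Each requirement on the tower, and the requirement that its top have kernel $N$, is a countable Boolean combination of conditions $g\in N$ and of statements that some point of a compact space satisfies a closed condition. So the requirements are Borel, and their projection is analytic.
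\end{proof}

\subsection{Nilpotent groups}
The sharpness of Theorem~\ref{T-meta} follows from classical facts on dimension subgroups.

\begin{proposition}\label{P-nil}
Let $G$ be a countable group which is nilpotent of class at most $2$, or a nilpotent $p$-group of finite exponent, or metabelian of prime exponent $p$. Then $G$ has an effective distal action on a compact metrizable space.
\end{proposition}

\begin{proof}
The third case is contained in the second \cite{MW}. Let $R=\Z$ in the first case and $R=\F_p$ in the second, and let $I$ be the augmentation ideal of $RG$. Then $G\cap(1+I^n)=\{e\}$ for some $n$. Indeed, in terms of the lower central series $(G_i)$, this subgroup is $G_3$ for $R=\Z$ and $n=3$, and it is $\prod_{ip^j\ge n}G_i^{p^j}$ for $R=\F_p$; see \cite{Pa}. So $G$ acts effectively by automorphisms on the Pontryagin dual of $RG/I^n$. Given a nonzero character, take the largest $i\ge0$ such that it is nonzero on $I^i/I^n$. Its restriction to $I^i/I^n$ is fixed by $G$, so its orbit stays away from $0$. Hence the action is distal.
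\end{proof}

\begin{remark}
The groups in \cite[Examples 4.6 and 5.13]{GLL}, the second of which is not in $\cG$, are called $2$-step nilpotent there. They have trivial center and are $2$-step solvable, so there is no conflict with Proposition~\ref{P-nil}. The results we quote from \cite{GLL} are not affected.
\end{remark}

Our reductions do not produce finite presentations, and we leave the following open.

\begin{question}
Is the set of finite presentations of groups in $\cG$ a complete lightface $\Sigma^1_2$ set of integers?
\end{question}

\end{document}
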